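\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[$p$-adic limits of division polynomials]{A short proof of the $p$-adic limit formula for division polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sa}{\sigma^{\mathrm{alg}}}
\newcommand{\tT}{\widetilde{T}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve with good reduction over a $p$-adic field, let $F_n$ be its $n$-division polynomial, and let $P$ be a point with nonzero reduction. For a suitable power $q$ of $p$, Katagiri and Kobayashi expressed the limit of $F_{mq^k}(P)$ as $k\to\infty$ through Mumford's algebraic sigma function. We give a short algebraic proof of their theorem. A congruence derived from the chain rule for division polynomials replaces $P$ by a torsion point, and one identity between rational functions on $E$ evaluates the sequence there. Neither complex uniformization nor sigma series are needed.
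\end{abstract}
\maketitle

\section{Introduction}

For a $p$-adic unit $u$ and a suitable power $q$ of $p$, the limit of $u^{mq^k}-1$ can be found in two steps. One first replaces $u$ by its Teichm\"uller representative, which changes the terms by amounts tending to zero. One then evaluates the sequence exactly at this root of unity. We show that the same two steps work for division polynomials, the elliptic versions of $X^n-1$.

Let $K$ be a field of characteristic zero, and consider an elliptic curve
\begin{align}\label{eq:W}
E:\ y^2=4x^3-g_2x-g_3
\end{align}
over $K$, with origin $O$ and local parameter $t=-2x/y$. For $n\geq1$, the \emph{$n$-division polynomial} $F_n\in K(E)$ is determined by its divisor and its leading term at $O$:
\begin{align}\label{eq:F}
\dv(F_n)=[n]^*(O)-n^2(O),\qquad F_n=nt^{1-n^2}+\cdots.
\end{align}

Now let $p$ be an odd prime and $K$ a finite extension of $\Q_p$, with ring of integers $\OK$. Assume that \eqref{eq:W} has coefficients in $\OK$ and unit discriminant, and let $P\in E(K)$ have nonzero reduction. For ordinary reduction, Silverman \cite[Theorem 12]{Si05a} used the $p$-adic sigma function of Mazur and Tate \cite{MT91} to find a power $q$ of $p$ for which all the sequences $(F_{mq^k}(P))_{k\geq0}$ converge, with limits algebraic over $\Q(g_2,g_3)$. He later pointed out \cite{Si05b} that, for elliptic divisibility sequences, convergence at all but finitely many primes also follows from congruences of Ayad \cite{Ay93}.

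Katagiri and Kobayashi \cite{KK26} computed the limits for both ordinary and supersingular reduction. Their answer involves the group $V(E)$ of sequences $\tT=(T_n)_{n\geq1}$ of torsion points of $E(\overline K)$ with $dT_{dn}=T_n$ for all $d,n\geq1$, and Mumford's algebraic sigma function $\sa:V(E)\to\overline K$, recalled in Definition~\ref{def:sigma}.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{KK26}}]\label{thm:main}
Let $p$ be an odd prime, $K/\Q_p$ a finite extension, and $E$ an elliptic curve \eqref{eq:W} with $g_2,g_3\in\OK$ and unit discriminant. Suppose that the reduction of $P\in E(K)$ has order $r=p^jr'\geq2$, where $p\nmid r'$. Let $T\in E(K)[r']$ be the unique prime-to-$p$ torsion point with the same reduction as $P'=p^jP$, and choose $\tT\in V(E)$ with $T_1=T$. Put $L=K(E[4r'^2])$, and let $\omega:\mathcal O_L^\times\to\mu(L)$ be the Teichm\"uller character. Take any $q=p^N$, $N\geq1$, such that
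\begin{align}\label{eq:q}
q\equiv1 \bmod 2r'^2\quad\text{and}\quad\text{the residue degree of $L/\Q_p$ divides $N$}.
\end{align}
Then for each $m\geq1$ the sequence $(F_{mq^k}(P))_{k\geq0}$ converges in $\OK$, and with $m'=mq^j/p^j$ we have
\begin{align*}
\lim_{k\to\infty}F_{mq^k}(P)=
\begin{cases}
\dfrac{\sa(m\tT)}{\omega(\sa(\tT))^{m^2}} & \text{if $p\nmid r$},\\[3ex]
0 & \text{if $r$ is a power of $p$},\\[1ex]
\sa(m'\tT)\,\omega\biggl(\dfrac{F_{p^j}(P)}{\sa(\tT)}\biggr)^{m'^2} & \text{otherwise}.
\end{cases}
\end{align*}
\end{thm}

Such a $q$ exists because $p\nmid 2r'$, and every $q$ allowed in \cite{KK26} satisfies \eqref{eq:q}. The theorem is stated there for $p\geq5$. It is part of the assertion that the arguments of $\omega$ are units of $L$. Since the left-hand side does not involve $\tT$, the right-hand side is independent of this choice.

\begin{cor}[{cf.\ \cite[Corollary 1.4]{KK26}}]\label{cor:alg}
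The limit in Theorem~\ref{thm:main} is algebraic over $\Q(g_2,g_3)$, and it vanishes exactly when $r'\mid m$.
\end{cor}

Our proof rests on two statements:
\begin{align*}
F_n(T)=\frac{\sa(n\tT)}{\sa(\tT)^{n^2}}
\qquad\text{and}\qquad
\lim_{k\to\infty}\bigl(F_{mq^k}(P')-F_{mq^k}(T)\bigr)=0.
\end{align*}
For the first, we observe that the rational function defining $\sa$ is characterized by its divisor and by taking the value $-1$ at one explicit point. The formula then follows by comparing two functions with the same divisor. The second takes a single application of the chain rule for $F_n$. The first statement with $n=q$ reads $F_q(T)=\sa(\tT)^{1-q^2}$, so it also shows that $\sa(\tT)$ is a unit.

The proof in \cite{KK26} instead expands $F_{mq^k}$ around $T$ as a quotient of sigma series. It uses the complex analytic description of $\sa$, the $p$-adic convergence of these series, Weierstrass preparation, an integrality argument with divisors on the smooth model of $E$, Silverman's periodicity theorem \cite[Corollary 9]{Si05a}, and Stange's valuation formula \cite[Theorem 6.1]{St16}. None of these is used here. We need only Abel's theorem and the textbook facts listed in Section~\ref{sec:cong}.

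\begin{rmk}
The formula for $F_n(T)$ is not new. Over $\C$ it is a form of the classical identity $F_n(z)=\sigma(nz)/\sigma(z)^{n^2}$, and it is implicit in the analytic proof of \cite[Lemma 3.7]{KK26}. The chain rule has also been applied to this problem before. Our passage from $P'$ to $P$ is that of \cite{Si05a} and \cite{KK26}, and \cite[Section 4.2]{KK26} notes that the chain rule gives the algebraicity of a nonzero limit once the limit is known to exist. What we add is the direct algebraic proof of the formula for $F_n(T)$, and the congruence showing that this formula suffices.
\end{rmk}

Section~\ref{sec:sigma} recalls the algebraic sigma function and proves the formula for $F_n(T)$. Section~\ref{sec:limit} proves the congruence and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:alg}.

\vspace{10pt}
\noindent
\textsc{Notation:}~ In an expansion at $O$, dots stand for terms of higher order in $t$. For example, $t\circ[n]=nt+\cdots$ for every nonzero integer $n$. We write $n\tT=(nT_i)_{i\geq1}$. When $K$ is a $p$-adic field, $\fm$ is the maximal ideal of $\OK$, and $\overline X$ is the reduction of $X\in E(K)$ modulo $\fm$. The formal group of $E$ in the parameter $t$ is denoted by $\hat E$.

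\section{Mumford's algebraic sigma function}\label{sec:sigma}

Throughout this section, $K$ is any field of characteristic zero.

\subsection{Definition}

If $S\in E(\overline K)$ and $MS=O$ with $M\geq1$, then the divisor $[M]^*((-S)-(O))$ is principal by Abel's theorem. Indeed, it has degree zero, and its sum in $E$ is $M^2Q=O$, where $Q$ is any point with $MQ=-S$.

The following is Mumford's construction \cite{Mu91} in the form given in \cite[Definition 2.3]{KK26}; see also \cite{BK10}.

\begin{dfn}\label{def:sigma}
Let $\tT\in V(E)$, and let $r$ be the order of $T=T_1$. Choose $g\in\overline K(E)$ with divisor $[2r]^*((-T_2)-(O))$, and set
\begin{align*}
f_{\tT}(X)=\frac{g(X+T_{4r})}{g(-X-T_{4r})},\qquad
\sa(\tT)=\bigl(f_{\tT}\cdot(t\circ[2r])\bigr)(O).
\end{align*}
\end{dfn}

The function $g(X)/g(-X)$ has divisor $[2r]^*((-T_2)-(T_2))$. Since $2rT_{4r}=T_2$ and $2T_2=T$, translating by $T_{4r}$ gives
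\begin{align}\label{eq:divf}
\dv(f_{\tT})=[2r]^*\bigl((-T)-(O)\bigr).
\end{align}
If $T=O$, then $f_{\tT}$ is constant and $\sa(\tT)=0$. For $T\neq O$ we use the following description.

\begin{lem}\label{lem:char}
Let $\tT\in V(E)$ with $T=T_1\neq O$, and let $M\geq1$ satisfy $MT=O$. There is a unique $f_{\tT,M}\in\overline K(E)$ with
\begin{align}\label{eq:char}
\dv(f_{\tT,M})=[M]^*\bigl((-T)-(O)\bigr),\qquad f_{\tT,M}(-T_{2M})=-1,
\end{align}
and its expansion at $O$ is
\begin{align}\label{eq:lead}
f_{\tT,M}=\frac{\sa(\tT)}{Mt}+\cdots.
\end{align}
In particular, $\sa(\tT)$ is determined by $M$ and $T_{2M}$, and it lies in $K(T_{2M})^\times$.
\end{lem}

\begin{proof}
The divisor in \eqref{eq:char} is principal. Its support does not contain $-T_{2M}$, because $MT_{2M}=T_2$ is neither $O$ nor $T$. Hence $f_{\tT,M}$ exists and is unique.

Let $r$ and $g$ be as in Definition~\ref{def:sigma}. As $T_2\neq O$, the function $g$ has a simple pole at $O$, so $g(X)/g(-X)$ takes the value $-1$ at $O$. Thus $f_{\tT}(-T_{4r})=-1$. It follows that
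\begin{align*}
f_{\tT,M}\circ[2r]=f_{\tT}\circ[M],
\end{align*}
since the two sides have the same divisor by \eqref{eq:divf}, and both take the value $-1$ at $-T_{4rM}$. By definition $f_{\tT}=\sa(\tT)/(2rt)+\cdots$, and \eqref{eq:lead} follows.

The function $f_{\tT,M}$ has a simple pole at $O$, so $\sa(\tT)\neq0$. Since $T=2MT_{2M}$, the conditions \eqref{eq:char} involve only $M$ and $T_{2M}$. By uniqueness, $\mathrm{Gal}(\overline K/K(T_{2M}))$ fixes $f_{\tT,M}$, and hence fixes $\sa(\tT)$.
\end{proof}

\subsection{The multiplication formula for $\sa$}

We recall the parity of $F_n$ and the \emph{chain rule}:
\begin{align}
F_n(-X)&=(-1)^{n+1}F_n(X),\label{eq:parity}\\
F_{ln}(X)&=F_l(nX)\,F_n(X)^{l^2}.\label{eq:chain}
\end{align}
In each identity, \eqref{eq:F} shows that the two sides have the same divisor and the same leading term at $O$. We will evaluate \eqref{eq:chain} only at points with $nX\neq O$, where no factor has a pole.

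\begin{prop}\label{prop:mult}
Let $\tT\in V(E)$ with $T=T_1\neq O$. For every $n\geq1$,
\begin{align*}
F_n(T)=\frac{\sa(n\tT)}{\sa(\tT)^{n^2}}.
\end{align*}
\end{prop}

\begin{proof}
If $nT=O$, both sides vanish. Suppose that $nT\neq O$, and let $r$ be the order of $T$. We claim that
\begin{align}\label{eq:key}
\frac{F_n(rX+T)}{F_n(rX)}=\frac{f_{n\tT,r}(nX)}{f_{\tT,r}(X)^{n^2}}
\end{align}
as rational functions of $X$. The function $F_n(X+T)$ has divisor $[n]^*(-nT)-n^2(-T)$. Hence the divisor of each side of \eqref{eq:key} is the pullback under $[r]$ of
\begin{align*}
[n]^*\bigl((-nT)-(O)\bigr)-n^2\bigl((-T)-(O)\bigr),
\end{align*}
and it is enough to compare the values at $X=-T_{2r}$. Since $nT_2\neq O$, the value $F_n(T_2)$ is finite and nonzero, and the left-hand side is $F_n(T_2)/F_n(-T_2)=(-1)^{n+1}$ by \eqref{eq:parity}. By \eqref{eq:char}, the right-hand side is $(-1)/(-1)^{n^2}=(-1)^{n+1}$. This proves \eqref{eq:key}.

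By \eqref{eq:F} and \eqref{eq:lead}, the leading terms at $O$ of the two sides of \eqref{eq:key} are
\begin{align*}
F_n(T)\cdot\frac{(rt)^{n^2-1}}{n}
\qquad\text{and}\qquad
\frac{\sa(n\tT)}{\sa(\tT)^{n^2}}\cdot\frac{(rt)^{n^2-1}}{n}.
\end{align*}
Equating them gives the proposition.
\end{proof}

\section{$p$-adic limits of division polynomials}\label{sec:limit}

From now on, $p$, $K$ and $E$ are as in Theorem~\ref{thm:main}.

\subsection{A congruence for division polynomials}\label{sec:cong}

We have $F_n=(-1)^{n+1}\psi_n$, where $\psi_n$ is the classical division polynomial in the coordinates $(x,y/2)$. Recall that $\psi_n$ and its companion $\phi_n$ are universal polynomials over $\mathbb Z$ in the coordinates and the Weierstrass coefficients. For a point $X\neq O$ of an elliptic curve over any field, $\psi_n(X)=0$ if and only if $nX=O$, and otherwise $x(nX)=\phi_n(X)/\psi_n(X)^2$. See \cite[Exercise 3.7]{AEC} or \cite[Chapter 3]{En99}. Applying this to $E$ and to its reduction gives the first two of the following facts.
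\begin{enumerate}
\item[(a)] We have $F_n\in\OK[x,y]$. If $X\in E(K)$ and $n\overline X\neq O$, then $F_n(X)\in\OK^\times$.
\item[(b)] If $X\in E(K)$, $\overline X\neq O$ and $nX\neq O$, then $x(nX)F_n(X)^2\in\OK$.
\item[(c)] For $i\geq1$, the reduction map $E(K)=E(\OK)\to E(\OK/\fm^i)$ is a homomorphism with kernel $\hat E(\fm^i)$, and $p\hat E(\fm^i)\subset\hat E(\fm^{i+1})$.
\end{enumerate}
Fact (c) describes the usual filtration by the formal group (cf.\ \cite[IV.3 and VII.2]{AEC}). The inclusion holds because $t\circ[p]\in pt+t^2\OK[[t]]$.

\begin{lem}\label{lem:cong}
Let $X,Y\in E(K)$ and $a\geq0$ satisfy $\overline X=\overline Y$ and $p^a\overline X\neq O$. Then for every positive multiple $n$ of $p^{2a}$,
\begin{align*}
F_n(X)\equiv F_n(Y) \bmod \fm^{a+1}.
\end{align*}
\end{lem}

\begin{proof}
Write $n=p^al$, so that $p^a\mid l$. The chain rule gives
\begin{align*}
F_n(X)=F_l(p^aX)\,F_{p^a}(X)^{l^2},\qquad F_n(Y)=F_l(p^aY)\,F_{p^a}(Y)^{l^2}.
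\end{align*}
The points $X$, $Y$, $p^aX$, $p^aY$ have nonzero reduction, hence integral coordinates. By (c) we have $p^a(X-Y)\in\hat E(\fm^{a+1})$, so the coordinates of $p^aX$ and $p^aY$ agree modulo $\fm^{a+1}$. By (a), so do $F_l(p^aX)$ and $F_l(p^aY)$.

Again by (a), $F_{p^a}(X)\equiv F_{p^a}(Y)\bmod\fm$. For $u,v\in\OK$ and $i\geq1$, the congruence $u\equiv v\bmod\fm^i$ implies $u^p\equiv v^p\bmod\fm^{i+1}$. Since $p^a\mid l^2$, the second factors also agree modulo $\fm^{a+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (a), every $F_n(P)$ lies in $\OK$, and so does any limit of such values.

Suppose first that $r$ is a power of $p$. Then $mq^kP\to O$ by (c). For large $k$, either $mq^kP=O$ and $F_{mq^k}(P)=0$, or $|F_{mq^k}(P)|^2\leq|x(mq^kP)|^{-1}$ by (b). Since $x$ has a pole at $O$, the limit is $0$.

Now suppose that $r'\geq2$, so that $T$ and $\overline T=\overline{P'}$ have order $r'$. Put $s=\sa(\tT)$. The point $T_{2r'}$ is killed by $2r'^2$, so it is defined over $L$, and $qT_{2r'}=T_{2r'}$ by \eqref{eq:q}. Lemma~\ref{lem:char} with $M=r'$ therefore gives $s\in L^\times$ and $\sa(mq^k\tT)=\sa(m\tT)$. (If $mT=O$, this equality holds because both sides are zero.) By Proposition~\ref{prop:mult},
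\begin{align}\label{eq:atT}
F_{mq^k}(T)=\frac{\sa(m\tT)}{s^{m^2q^{2k}}}\qquad(m\geq1,\ k\geq0).
\end{align}
In particular $s^{1-q^2}=F_q(T)$. This is a unit by (a), so $s\in\mathcal O_L^\times$.

For every $u\in\mathcal O_L^\times$ we have $u^{q^k}\to\omega(u)$, because $\omega(u)^q=\omega(u)$ by \eqref{eq:q} and $u/\omega(u)$ is a principal unit. Lemma~\ref{lem:cong} with $a=\lfloor k/2\rfloor$ shows that $F_{mq^k}(P')-F_{mq^k}(T)\to0$. Hence \eqref{eq:atT} yields
\begin{align}\label{eq:atP}
\lim_{k\to\infty}F_{mq^k}(P')=\frac{\sa(m\tT)}{\omega(s)^{m^2}}\qquad(m\geq1).
\end{align}
If $p\nmid r$, then $P'=P$ and this is the required formula.

In the remaining case, $mq^{k+j}=m'q^kp^j$, and the chain rule gives
\begin{align*}
F_{mq^{k+j}}(P)=F_{m'q^k}(P')\,F_{p^j}(P)^{m'^2q^{2k}}.
\end{align*}
Since $p^j\overline P\neq O$, the value $F_{p^j}(P)$ is a unit by (a), so the last factor tends to $\omega(F_{p^j}(P))^{m'^2}$. Applying \eqref{eq:atP} with $m'$ in place of $m$ finishes the proof.
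\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
If $r'=1$, the limit is zero and $r'\mid m$. If $r'\geq2$, the limit is a root of unity times $\sa(m'\tT)=F_{m'}(T)s^{m'^2}$, where $s=\sa(\tT)\neq0$. This vanishes if and only if $r'\mid m'$, that is, if and only if $r'\mid m$. The coordinates of the torsion point $T$ are algebraic over $\Q(g_2,g_3)$. Hence so are $F_{m'}(T)$ and $s^{1-q^2}=F_q(T)$, and therefore so is the limit.
\end{proof}

\end{document}
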